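# Killing Towers without Killing–Yano Tensors: When Conservation Implies Involution

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed conformal Killing–Yano 2-form $h$ generates a tower of rank-2 Killing tensors in involution (hep-th/0612029). The tower depends only on $Q=-h^2$, so it can be written down for any diagonalizable symmetric tensor $Q$. We show, with no 2-form and no field equation, that the whole tower is conserved once its first two non-trivial members are. In any signature it is then in involution if a single eigenvalue of multiplicity one or two has a non-null gradient, whatever the other eigenvalues are. In Riemannian signature it is also in involution if all eigenvalues are non-constant and triple. For every other pattern of three or more eigenvalues we construct a conserved tower that is not in involution. As an application we remove the non-degeneracy assumption from the involution theorem for Killing–Yano tensors with torsion (arXiv:1203.0393).

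## I. Introduction

Geodesic motion in the Kerr metric is integrable because of Carter's constant [1], which comes from a rank-2 Killing tensor [2]. In the higher-dimensional Kerr–NUT–AdS metrics [3] its place is taken by a tower of such tensors. Krtouš, Kubizňák, Page and Frolov [4], using [5], obtained $[(D+1)/2]$ of them, in involution, in any $D$-dimensional spacetime with a non-degenerate closed conformal Killing–Yano 2-form $h$. A direct proof is given in [6]. The Riemannian metrics with such a form, degenerate or not, have since been classified [7,8].

The same algebraic construction occurs for Benenti's L-tensors [9], for projectively and c-projectively equivalent metrics [10,11], and in quaternion-Kähler geometry [12]. Each of these starts from a differential equation stronger than conservation of the tower. Work on general separability structures [13–15] takes involution as a hypothesis.

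The closest result to ours is due to Houri, Kubizňák, Warnick and Yasui. They noted that the tower is still conserved when the equation for $h$ contains skew torsion, but that involution is then not immediate [16]. They proved it in Riemannian signature when $h$ has maximal rank and all its eigenvalues are functionally independent [17].

We drop $h$ altogether. Let $(M,g)$ be smooth and connected, of any signature. Let $Q$ be a self-adjoint diagonalizable tensor with $k\ge3$ distinct real eigenvalues $q_\mu$, whose eigendistributions $E_\mu$ have constant ranks $m_\mu$. Split the Hamiltonian $H=g^{ab}p_ap_b=\sum_\mu H_\mu$ accordingly, and define the *tower* of $Q$ by

$$c_j=\sum_{\mu=1}^k A^{(j)}_\mu H_\mu ,\qquad j=0,\dots,k-1. \tag{1}$$

Here $A^{(j)}_\mu$ is the $j$-th elementary symmetric polynomial in the $q_\nu$ with $\nu\neq\mu$. The $c_j$ are functionally independent, and $c_0=H$. For $Q=-h^2$ they are the constants of [4]. (For $k\le 2$ involution follows trivially from conservation.) We prove four statements.

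**(A)** If $c_1$ and $c_2$ are conserved, all $c_j$ are. They are then in involution if and only if $[E_\mu,E_\nu]\subset E_\mu\oplus E_\nu$ for all $\mu\ne\nu$, and if and only if $\{c_1,c_2\}=0$.

**(B)** A conserved tower is in involution if, at one point, one eigenvalue with $m_\mu\le2$ has $g(\nabla q_\mu,\nabla q_\mu)\neq0$.

**(C)** In Riemannian signature, a conserved tower is in involution if all $m_\mu=3$ and, at one point, all $\nabla q_\mu\ne0$.

**(D)** Prescribe the multiplicities, and prescribe each eigenvalue to be either constant or *variable*, meaning that its gradient vanishes nowhere. If neither (B) nor (C) applies to these data, there is a Riemannian metric and a tensor $Q$ with these data whose tower is conserved but not in involution.

Thus (B) and (C) are exactly the eigenvalue patterns for which conservation forces involution in Riemannian geometry.

## II. Generating function

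We regard symmetric contravariant tensors as polynomials in the momenta, with $\{v,f\}=v(f)$ and $\{v,v'\}=[v,v']$ for vector fields $v,v'$. A section of the symmetric product $E_\mu E_\nu\cdots$ has *type* $[\mu\nu\dots]$, and $Y_{[\mu\nu\dots]}$ is the part of $Y$ of that type. Put

$$c(\lambda)=\sum_\mu H_\mu\prod_{\nu\neq\mu}(\lambda-q_\nu)=\sum_j(-1)^jc_j\,\lambda^{k-1-j},$$

$$U_\mu=\prod_{\nu\ne\mu}(q_\mu-q_\nu),\qquad S_\mu=c(q_\mu)=U_\mu H_\mu .\tag{2}$$

We first write the Killing equation in terms of eigenspaces (cf. [18]). For $K=\sum\kappa_\mu H_\mu$,

$$\{H,K\}=\sum_{\mu,\nu}H_\mu\{H_\nu,\kappa_\mu\}+\sum_{\mu<\nu}(\kappa_\nu-\kappa_\mu)\{H_\mu,H_\nu\}.$$

The bracket $\{H_\nu,f\}$ is twice the $E_\nu$-part of $\nabla f$. Every term of $\{H_\mu,H_\nu\}$ has a factor from $E_\mu$ and one from $E_\nu$. So $K$ is conserved exactly when, for distinct $\mu,\nu,\rho$,

$$\{H_\nu,\kappa_\nu\}=0,\tag{3a}$$

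$$H_\mu\{H_\nu,\kappa_\mu\}+(\kappa_\nu-\kappa_\mu)\{H_\mu,H_\nu\}_{[\mu\mu\nu]}=0,\tag{3b}$$

$$\sum_{\text{cyclic}}(\kappa_\nu-\kappa_\mu)\{H_\mu,H_\nu\}_{[\mu\nu\rho]}=0.\tag{3c}$$

Suppose that $c_1$ and $c_2$ are conserved. With $\sigma_j$ the elementary symmetric polynomials in all the eigenvalues,

$$A^{(1)}_\mu=\sigma_1-q_\mu,\qquad A^{(2)}_\mu=\sigma_2-\sigma_1q_\mu+q_\mu^2 .$$

Fix $\nu$ and write a prime for $\{H_\nu,\cdot\}$. Equation (3a) gives $\sigma_1'=q_\nu'$ and $\sigma_2'=(\sigma_1-q_\nu)q_\nu'$. For $\mu\neq\nu$, with $s=\sigma_1-q_\mu-q_\nu$, it follows that

$$A^{(2)\prime}_\mu=sA^{(1)\prime}_\mu+(q_\mu-q_\nu)q_\mu',\qquad A^{(2)}_\nu-A^{(2)}_\mu=s\bigl(A^{(1)}_\nu-A^{(1)}_\mu\bigr).$$

Subtracting $s$ times (3b) for $c_1$ from (3b) for $c_2$ gives $q_\mu'=0$. Then (3b) for $c_1$ reads

$$\{H_\mu,H_\nu\}_{[\mu\mu\nu]}=\frac{H_\mu\{H_\nu,q_\nu\}}{q_\nu-q_\mu}. \tag{4}$$

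By (2), this says that $\{S_\mu,S_\nu\}$ has no part of type $[\mu\mu\nu]$.

On any three labels the rows $1,A^{(1)},A^{(2)}$ are independent, because their determinant is a Vandermonde determinant up to sign. Hence (3c) makes the three brackets that occur in it equal. We have obtained, for $\mu\neq\nu$,

$$\{S_\nu,q_\mu\}=0,\tag{5a}$$

$$\{S_\mu,S_\nu\}=U_\mu U_\nu\sum_{\rho\ne\mu,\nu}t_{\mu\nu\rho},\tag{5b}$$

where $t_{\mu\nu\rho}$ has type $[\mu\nu\rho]$ and is totally antisymmetric in its labels. Separating types shows that (5b) is equivalent to

$$\sum_\nu U_\nu^{-1}\{S_\mu,S_\nu\}=0\quad\text{for every }\mu. \tag{6}$$

Conversely, assume (5) and take $\kappa_\mu=\prod_{\nu\ne\mu}(\lambda-q_\nu)$. Equations (3a) and (3c) hold at once. Equation (3b) follows from (4) and

$$\{H_\nu,\kappa_\mu\}=-\frac{\kappa_\mu\{H_\nu,q_\nu\}}{\lambda-q_\nu},\qquad \kappa_\nu-\kappa_\mu=\kappa_\mu\frac{q_\nu-q_\mu}{\lambda-q_\nu}.$$

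So the whole tower is conserved.

Now let $T(\lambda,\lambda')=\{c(\lambda),c(\lambda')\}$. Since $c_0$ commutes with every $c_j$, this polynomial has degree at most $k-2$ in each argument. We have

$$T(q_\mu,q_\nu)=\{S_\mu,S_\nu\}. \tag{7}$$

Indeed, for $\mu\ne\nu$ the extra terms caused by substituting functions for $\lambda,\lambda'$ are multiples of $\{q_\mu,H_\nu\}$ and $\{H_\mu,q_\nu\}$, which vanish. Lagrange interpolation of (7) gives

$$\{c_i,c_j\}=\sum_{\mu<\nu<\rho}\det\bigl(1,A^{(i)},A^{(j)}\bigr)_{\mu\nu\rho}\;t_{\mu\nu\rho}. \tag{8}$$

For $(i,j)=(1,2)$ none of the determinants vanishes. Therefore involution, $\{c_1,c_2\}=0$ and $t=0$ are all equivalent.

Finally, choose local frames of $E_\mu$ and $E_\nu$ with $S_\mu=\sum\epsilon_af_a^2$ and $S_\nu=\sum\epsilon_bf_b^2$, where each $\epsilon=\pm1$. Then $\{S_\mu,S_\nu\}=4\sum\epsilon_a\epsilon_bf_af_b[f_a,f_b]$. So $t_{\mu\nu\rho}=0$ exactly when $[E_\mu,E_\nu]$ has no component in $E_\rho$. This proves (A).

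A conserved polynomial that vanishes over an open set vanishes on all of $M$. At any point joined to that set by a short geodesic it vanishes on an open set of momenta, and hence identically. It therefore suffices to prove (B) and (C) on some open set.

## III. Simple and double eigenvalues

Assume that the tower is conserved, and work where $\nabla q_1$ is non-null. As in [17], we use the eigenvalue as a coordinate and exploit the Jacobi identity. By (5a), $\nabla q_1$ lies in $E_1$. Let $F_1$ be its orthogonal complement in $E_1$.

For $\nu,\rho\ne1$ the Jacobi identity gives $\{q_1,\{S_\nu,S_\rho\}\}=0$. By (5b) this means $\{q_1,t_{1\nu\rho}\}=0$, that is,

$$t_{1\nu\rho}\in F_1E_\nu E_\rho. \tag{9}$$

The vector field $P=\{S_1,q_1\}=2U_1\nabla q_1$ then satisfies $\{P,S_\nu\}=\{\{S_1,S_\nu\},q_1\}=0$ for $\nu\neq1$. The non-zero function $X=\{P,q_1\}$ also commutes with these $S_\nu$. Put $\partial_1=P/X$ and let $L_1=\{\partial_1,\cdot\}$ be the Lie derivative. Then

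$$L_1q_1=1,\qquad L_1q_\nu=0,\qquad L_1S_\nu=0\qquad(\nu\ne1). \tag{10}$$

In particular $L_1$ preserves each $E_\nu$ with $\nu\neq 1$, since $E_\nu$ is the image of $S_\nu$. It need not preserve $E_1$. Define bundle maps

$$\delta_{1\nu}:E_1\to E_\nu,\qquad \delta_{1\nu}v=(L_1v)_{[\nu]} .$$

They annihilate $\partial_1$. We extend them to polynomials as derivations acting only on factors from $E_1$.

By (7) and (10), the polynomial $L_1T$ vanishes at $(q_\nu,q_\rho)$ for all $\nu,\rho\ne1$. These are $k-1$ distinct values of each argument, and the degree is at most $k-2$. Hence

$$L_1T(\lambda,\lambda')=0 .\tag{11}$$

This lets one eigenvalue control the whole tower. Suppose that all $t_{1\nu\rho}$ vanish. Then $T(q_1,q_\nu)=0$ for every $\nu$, so $T(q_1,\lambda')=0$ identically in $\lambda'$. Applying $L_1$ repeatedly and using (11), we find that all $\lambda$-derivatives of $T$ vanish at $\lambda=q_1$. Thus $T=0$.

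It remains to study $t=t_{123}$, where $2,3$ stand for any two other labels. The parts of $L_1\{S_2,S_3\}=0$ of types $[223]$, $[233]$ and $[123]$ give

$$\delta_{12}t=\delta_{13}t=0,\qquad \bigl(L_1(U_2U_3t)\bigr)_{[123]}=0. \tag{12}$$

For one more identity, introduce the derivation $N(Y)=\{Y,S_2\}/U_2+\{Y,S_3\}/U_3$. By (10),

$$U_2^{-1}L_1\{S_1,S_2\}+U_3^{-1}L_1\{S_1,S_3\}=N(L_1S_1).$$

We take the part of type $[123]$. On the left only $t_{123}=t$ and $t_{132}=-t$ contribute, and the derivatives of $U_1t$ cancel. What remains is $\Lambda t$, where

$$\Lambda=U_1\,\partial_1\ln\Bigl|\frac{U_2}{U_3}\Bigr|=\frac{U_1(q_2-q_3)}{(q_1-q_2)(q_1-q_3)}\ne0 .$$

On the right, write $S_1=\sum\epsilon_af_a^2$, so that $L_1S_1=2\sum\epsilon_af_aL_1f_a$. By identity (A2) of the Appendix, $N(v)_{[23]}=0$ for $v$ in any $E_\rho$ with $\rho\ne2,3$. So only the components of $L_1f_a$ in $E_2$ and $E_3$ contribute, and

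$$\Lambda t=2\sum_a\epsilon_a\Bigl(f_a\,N(\delta_{12}f_a+\delta_{13}f_a)_{[23]}+(\delta_{12}f_a)\,N(f_a)_{[13]}+(\delta_{13}f_a)\,N(f_a)_{[12]}\Bigr). \tag{13}$$

In particular, $t=0$ on any open set where $\delta_{12}=\delta_{13}=0$.

If $m_1=1$, then $F_1=0$ and $t=0$ by (9). If $m_1=2$, let $v$ span $F_1$, so that $t=vb$ with $b$ of type $[23]$. On the open set where $b\ne0$, Eq. (12) gives $(\delta_{12}v)\,b=(\delta_{13}v)\,b=0$. Polynomials have no zero divisors, so $\delta_{12}=\delta_{13}=0$ there. By (13) that open set is empty. All $t_{1\nu\rho}$ therefore vanish, and (B) follows.

## IV. Triple eigenvalues

Let the metric be Riemannian, with all $m_\mu=3$ and all $\nabla q_\mu\ne0$. Equations (9)–(13) now hold for every label, and each $F_\mu$ is a plane. Suppose that $t=t_{123}\in F_1F_2F_3$ is non-zero on an open set, which we shrink as needed. We derive a contradiction.

First, $t$ has a linear factor. By (13) we may assume $\delta_{12}\neq0$. Write $t=vb_1+v'b_2$ in a basis $v,v'$ of $F_1$, and put $\ell=\delta_{12}v$, $\ell'=\delta_{12}v'$. Equation (12) says $\ell b_1+\ell'b_2=0$. If $\ell,\ell'$ are dependent, so are $b_1,b_2$, and $t$ has a factor in $F_1$. If they are independent, then $b_1=\ell'w$ and $b_2=-\ell w$, and $t$ has the factor $w\in F_3$.

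After relabelling and normalizing we may thus write

$$t=wb,\qquad S_1=\epsilon\,(f_0^2+w^2+z^2),$$

where $w,z$ span $F_1$, $b\in F_2F_3$, $\epsilon=\pm1$ and $f_0=|X/2|^{1/2}\partial_1$.

In what follows $\nu=2,3$. By (12), $\delta_{1\nu}w=0$. Put $y_\nu=\delta_{1\nu}z$. Since $f_0$ commutes with $S_\nu$, identity (A3) gives

$$\{w,S_\nu\}_{[1\nu]}=z\gamma_\nu,\qquad \{z,S_\nu\}_{[1\nu]}=-w\gamma_\nu$$

for some $\gamma_\nu\in E_\nu$. The coefficient of $w$ in (13) is then

$$\Lambda b=-2\epsilon\Bigl(\frac{y_2\gamma_3}{U_3}+\frac{y_3\gamma_2}{U_2}\Bigr). \tag{14}$$

Next, take the part of type $[\nu\nu]$ in $L_1\{w,S_\nu\}=\{L_1w,S_\nu\}$. The left side gives $y_\nu\gamma_\nu$. The right side gives zero by (A1), because $L_1w$ has no component in $E_\nu$. Hence $y_2\gamma_2=y_3\gamma_3=0$. Since $b\ne0$, we may exchange the labels 2 and 3 in (14) so that $y_2\gamma_3\ne0$. Then

$$\gamma_3\ne0,\qquad\gamma_2=0. \tag{15}$$

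We now use the conservation of $C=\{c_1,c_2\}$. By (8) and (9), $C$ commutes with every $q_\mu$. So $\{C,H\}=0$ becomes $\mathcal N(C)=0$, where

$$\mathcal N(Y)=\sum_\rho\{Y,S_\rho\}/U_\rho .$$

By (A1) and (A2), every term of $\mathcal N(v)$, for $v\in E_\rho$, has a factor from $E_\rho$. Consequently the parts of $\mathcal N(C)$ of types $[1223]$ and $[1233]$ come only from the term of $C$ proportional to $t$. Write that term as $w\tilde b$, with $\tilde b\ne0$. We obtain

$$\tilde b\,\mathcal N(w)_{[1\nu]}+w\,\mathcal N(\tilde b)_{[23\nu]}=0,$$

so $w$ divides $\mathcal N(w)_{[1\nu]}$. On the other hand, with $\tau_\nu=[w,z]_{[\nu]}$,

$$\mathcal N(w)_{[1\nu]}=\frac{z\gamma_\nu}{U_\nu}+\frac{2\epsilon}{U_1}\bigl(z\tau_\nu+f_0\,[w,f_0]_{[\nu]}\bigr).$$

The coefficient of $z$ must vanish. Together with (15) this gives

$$\tau_2=0,\qquad \gamma_3=-2\epsilon\,\frac{U_3}{U_1}\,\tau_3 . \tag{16}$$

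Finally we apply $L_2$. It annihilates $S_1$ and $q_1$, and hence $f_0$. The last equation of (12), for the label 2, shows that $L_2w$ is a multiple of $w$. Then $L_2S_1=0$ forces $L_2w=L_2z=0$.

The $E_3$-part of $L_2[w,z]=0$ is $L_2\tau_3+\delta_{23}\tau_2=0$, so $L_2\tau_3=0$. The part of type $[13]$ in $L_2\{w,S_3\}=0$ is

$$zL_2\gamma_3+\delta_{21}\{w,S_3\}_{[23]}=0.$$

By (A4), $\{w,S_3\}_{[23]}$ is a multiple of $b$. By (12) for the label 2, $\delta_{21}b=0$. So $L_2\gamma_3=0$ as well.

Since $\gamma_3\ne0$, Eq. (16) now requires $L_2(U_3/U_1)=0$. But

$$L_2\ln\Bigl|\frac{U_3}{U_1}\Bigr|=\frac1{q_2-q_3}-\frac1{q_2-q_1}\neq0 .$$

This contradiction proves (C).

## V. Killing–Yano tensors

Let $\hat\nabla$ be a metric connection with totally skew torsion, possibly zero, and let the 2-form $h$ satisfy

$$\hat\nabla_vh=v\wedge\xi \tag{17}$$

for all $v$. Assume that $Q=-h^2$ is diagonalizable as in Sec. I. Repeated, constant and vanishing eigenvalues of $h$ are allowed.

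Along a non-null geodesic, the projection of $h$ orthogonal to the velocity is $\hat\nabla$-parallel. Its characteristic polynomial is therefore conserved [4,16]. As computed in [4], this polynomial is

$$W(\beta)=H^{-1}\det{}^{1/2}(I+\beta Q)\;p\cdot(I+\beta Q)^{-1}p .$$

Eigenvalues that are not identically zero have even multiplicity. In our notation,

$$H\,W(\beta)=\prod_{q_\mu\not\equiv0}(1+\beta q_\mu)^{m_\mu/2-1}\;\sum_jc_j\beta^j .$$

If $m_\mu>2$ and $q_\mu\neq0$, then $-1/q_\mu$ is a root of $W$ for every velocity. It is then constant along all non-null geodesics, and hence constant. So the prefactor is constant, the tower is conserved, and every non-constant eigenvalue is double. Statement (B) now gives the following extension of [17].

*In any signature, the tower of a solution of (17) is in involution as soon as one eigenvalue has a non-null gradient at one point. In Riemannian signature it is in involution unless every eigenvalue is constant.*

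The exception occurs. On $SU(3)/T^2$ with the normal metric, every invariant 2-form is parallel for the canonical connection, whose torsion is skew. Choose one for which $Q$ has distinct eigenvalues on the three root planes. The bracket of two root planes has a component in the third, so by (A) the tower is not in involution.

Without torsion there is no exception. Take $v,v',v''$ in three different eigendistributions. Equation (17) gives $g((\nabla_vQ)v',v'')=0$, and hence $g(\nabla_vv',v'')=0$. Thus $[E_\mu,E_\nu]\subset E_\mu\oplus E_\nu$, and (A) returns the involution theorem of [4–6].

## VI. Non-commuting towers

We prove (D). Let $q_1,\dots,q_r$ be the variable eigenvalues. By assumption each has multiplicity at least 3. If $r=k$, some multiplicity is at least 4, and we label that eigenvalue $q_k$. The construction uses a device familiar from the Gaudin model [19]: modulo Casimir functions, all the $S_\mu$ will be values of one polynomial.

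Define two sets of labels by

$$I_1=\{1,\dots,r\},\qquad I_2=\{1,\dots,\max(r,2)\}\qquad(r\ge1),$$

and $I_1=\{1\}$, $I_2=\{2\}$ if $r=0$. Every label outside $I_i$ belongs to a constant eigenvalue.

The manifold is an open subset of $\mathbb R^r\times SU(2)\times\mathbb R^d$. The coordinates on $\mathbb R^r$ are $q_1,\dots,q_r$, near fixed values $q^0_\mu$ that are distinct from each other and from the constant eigenvalues. A superscript 0 denotes the value at this point. Let $J_1,J_2,J_3$ be left-invariant fields on $SU(2)$, with $[J_1,J_2]=J_3$ and cyclically.

For $i=1,2$ choose independent translations $e_{ij}$ of $\mathbb R^d$ and put

$$B_i(s)=\prod_{\nu\notin I_i}(s-q_\nu)\sum_{j=0}^{|I_i|-2}e_{ij}\,s^j .$$

An empty sum is zero. Let $\pi_{i\mu}=1/|I_i|$ for $\mu\in I_i$, and $\pi_{i\mu}=0$ otherwise. Let $\psi_k=U_k^0$, and $\psi_\mu=0$ for $\mu\neq k$. By (A5) there are polynomials $\alpha_i$ of degree at most $k-2$ with

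$$\alpha_i(q^0_\mu)=U^0_\mu\pi_{i\mu}-\psi_\mu .$$

Put

$$\chi_{i\mu}=\alpha_i(q_\mu)+\psi_\mu,\qquad v_{i\mu}=\chi_{i\mu}J_i+B_i(q_\mu).$$

For $\mu\notin I_i$, both $\chi_{i\mu}$ and $B_i(q_\mu)$ vanish identically. For $\mu\in I_i$ we have $\chi_{i\mu}/U_\mu>0$ near $q^0$. Define

$$S_\mu=U_\mu^0\Bigl(\partial_{q_\mu}^2+\sum_l e_{\mu,l}'^{\,2}\Bigr)+\psi_\mu J_3^2+\sum_{i:\ \mu\in I_i}\frac{v_{i\mu}^2}{\chi_{i\mu}} . \tag{18}$$

The term $\partial_{q_\mu}^2$ is present only for $\mu\le r$. The $e'_{\mu,l}$ are further translations, which together with the $e_{ij}$ form a basis of $\mathbb R^d$.

Without the $e'$, the number of squares in $S_\mu$ is at most 1 for a constant eigenvalue. It is 3 for a variable one, except that it is 4 for $\mu=k$ when $r=k$. We add as many $e'_{\mu,l}$ as are needed to reach $m_\mu$.

The vector fields in (18) form a frame. Indeed, (A5) gives

$$\sum_{\mu\in I_i}\frac{v_{i\mu}}{U_\mu}=\frac{U_k^0}{U_k}\,J_i ,$$

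and the $B_i(q_\mu)$ span all the $e_{ij}$. So the $|I_i|$ fields $v_{i\mu}$ are a basis of the span of $J_i$ and the $e_{ij}$. Therefore $H=\sum S_\mu/U_\mu$ is a Riemannian inverse metric. Let $Q$ act as $q_\mu$ on the image of $S_\mu$. It has the prescribed eigenvalue pattern.

Expanding the squares in (18) gives

$$S_\mu=a(q_\mu)+R_\mu,\qquad a(s)=\sum_{i=1,2}\bigl(\alpha_i(s)J_i^2+2J_iB_i(s)\bigr).$$

The remainder $R_\mu$ is built only from $q_\mu$, $\partial_{q_\mu}$, the translations and the Casimir $J_1^2+J_2^2+J_3^2$. Hence (5a) holds, and $\{S_\mu,S_\nu\}=\{a(q_\mu),a(q_\nu)\}$. Since $a$ has degree at most $k-2$, identity (A5) yields (6). The tower is conserved.

However, $v_{11}\in E_1$ and $v_{22}\in E_2$, while

$$[v_{11},v_{22}]=\chi_{11}\chi_{22}J_3$$

is a non-zero section of $E_k$. By (A) the tower is not in involution. This proves (D).

Two small examples show that the remaining hypotheses are needed.

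*The member $c_2$ cannot be omitted from (A).* On $SU(2)$ take $H_\mu=J_\mu^2/a_\mu$ with distinct positive constants $a_\mu$, and $q_\mu=\frac12(a_1+a_2+a_3)-a_\mu$. Then $c_1$ is the Casimir and is conserved. The full tower is not conserved, since $J_1^2$ is not.

*A null gradient does not suffice in (B).* Let $Y,Y',Z$ be a frame on the Heisenberg group with $[Y,Y']=Z$ and $Z$ central. Add a coordinate $u=q_1$, and let $q_2,q_3$ be constants. Solve

$$\partial_uv_2=\frac{U_1}{|U_3|}\,v_3,\qquad \partial_uv_3=-\frac{U_1}{|U_2|}\,v_2$$

with initial values $Y,Y'$. The system is trace-free, so $[v_2,v_3]=Z$ for all $u$. Take $S_1=2\,\partial_u Z$ and $S_\nu=(\operatorname{sgn}U_\nu)\,v_\nu^2$ for $\nu=2,3$. The metric is Lorentzian, with multiplicities $(2,1,1)$ and $\nabla q_1$ null. Direct calculation gives (5) with $t_{123}=4Zv_2v_3/|U_2U_3|\ne0$.

## VII. Discussion

The commuting constants of [4] do not depend on a Killing–Yano square root. Two Killing equations give the whole tower. One simple or double eigenvalue with non-null gradient then makes it commute, even when all other eigenvalues are constant or highly degenerate. In Riemannian signature the only other pattern with this property consists of variable triple eigenvalues. Such towers exist: take $S_\mu=X_\mu(q_\mu)\partial_{q_\mu}^2+G_\mu(q_\mu)$, with the $G_\mu$ quadratic forms of rank two in commuting translations, as in [20]. In every other pattern the obstruction $t$ can be non-zero, and $\{c_1,c_2\}$ is then a rank-3 Killing tensor.

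We have obtained $k$ commuting constants and make no claim of complete integrability, which needs $D-k$ more. Several questions remain. When does a conserved tower force the existence of Killing vectors? When do the operators $\nabla_aK^{ab}\nabla_b$ built from it commute? Does (C) hold in indefinite signature, where the factor $w$ of Sec. IV may be null? Does (B) hold when the other eigenvalues have Jordan blocks?

## Appendix: Useful identities

Assume (5). Let $\rho,\nu,\sigma$ be distinct, let $S_\rho=\sum\epsilon_af_a^2$, and let $v$ be a section of $E_\rho$. Then

$$\{v,S_\nu\}_{[\nu\nu]}=0,\tag{A1}$$

$$U_\nu^{-1}\{v,S_\nu\}_{[\nu\sigma]}+U_\sigma^{-1}\{v,S_\sigma\}_{[\nu\sigma]}=0,\tag{A2}$$

$$\{f_a,S_\nu\}_{[\rho\nu]}=\sum_b\epsilon_b\Gamma_{ab}f_b,\qquad\Gamma_{ab}=-\Gamma_{ba}\in E_\nu,\tag{A3}$$

$$U_\rho U_\nu\,t_{\rho\nu\sigma}=2\sum_a\epsilon_af_a\{f_a,S_\nu\}_{[\nu\sigma]}.\tag{A4}$$

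To prove these, compare $\{S_\rho,S_\nu\}=2\sum\epsilon_af_a\{f_a,S_\nu\}$ with (5b), noting that every term of $\{f_a,S_\nu\}$ has a factor from $E_\nu$. The types $[\rho\nu\nu]$, $[\rho\rho\nu]$ and $[\rho\nu\sigma]$ give, respectively, (A1) for $v=f_a$, (A3) and (A4). Identity (A2) for $v=f_a$ follows from (A4) and $t_{\rho\nu\sigma}=-t_{\rho\sigma\nu}$. For $v=\sum v^af_a$, derivatives of the $v^a$ only add terms with a factor from $E_\rho$, which do not affect (A1) or (A2).

Finally, for a polynomial $\varphi$ of degree at most $k-1$, Lagrange interpolation gives

$$\sum_\mu\frac{\varphi(q_\mu)}{U_\mu}=\text{the coefficient of }\lambda^{k-1}\text{ in }\varphi(\lambda). \tag{A5}$$
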